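\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mom}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A Short Proof of the Almost Sure Semicircle Law for Band Matrices with Dependent Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We give a short proof of the theorem of Fleermann, Kirsch and Kriecherbauer on periodic band matrices with almost uncorrelated entries. One inequality for a spanning forest replaces the classification of closed walks by edge multiplicities and overlaps. It yields all four parts of their theorem, as well as the later improvement by Catalano, Fleermann and Kirsch. For entries with values $\pm1$, such as Curie-Weiss spins, it gives almost sure convergence for every bandwidth that tends to infinity. An example shows that for general entries the remaining growth condition is optimal.

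\medskip
\noindent\textit{Mathematics Subject Classification:} 60B20\\
\textit{Keywords:} semicircle law, band matrix, correlated entries, method of moments
\end{abstract}

\section{Introduction}

The eigenvalues $\lambda_1,\ldots,\lambda_n$ of a real symmetric random $n\times n$ matrix $X_n$ are described on the global scale by the empirical spectral distribution (ESD)
\[
\sigma_n:=\frac1n\sum_{i=1}^n\delta_{\lambda_i}.
\]
Wigner \cite{Wigner} discovered that for independent, suitably normalized entries these measures approach the semicircle distribution $\sigma$, which has the density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. This limit is remarkably stable. Bogachev, Molchanov and Pastur \cite{BMP} obtained it for band matrices whose bandwidth $b_n$ grows arbitrarily slowly. Hochst\"attler, Kirsch and Warzel \cite{HKW} obtained it for full matrices in which all entries may be weakly correlated. Both results concern convergence in probability.

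Fleermann, Kirsch and Kriecherbauer \cite{FKK} combined the two settings. They proved convergence in probability whenever $b_n\to\infty$, and almost sure convergence under three different sets of hypotheses. Their proof sorts closed walks by the multiplicities of their edges. It rests on six combinatorial lemmas, a computation of the expected moments, and a variance estimate in seven cases.

The closest work to the present one, and the simplest earlier treatment known to us, is that of Catalano, Fleermann and Kirsch \cite{CFK}. They estimate the sum over each class of walks separately and use high moments where the variance is too large. This weakens the hypotheses of \cite{FKK} for correlated entries. Their proof keeps the classification by multiplicities and imports the associated counting lemmas from \cite{Diss}. It adds an analysis of central moments that tracks how many edges each walk shares with its predecessors. Their theorem does not contain the part of \cite{FKK} on independent entries, for which see also \cite{KK}.

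We take two ideas from \cite{CFK}: to split the trace before estimating it, and to use high moments. Our contribution is to remove the classification and the bookkeeping of overlaps. Given any number of closed walks, choose a spanning forest of their union and allow each forest edge two steps. \emph{Every walk that is not one of Wigner's doubly traversed trees has a step left over, however the walks overlap.} Each such step gains a factor $b_n^{-1/2}$. This observation, Lemma~\ref{lem:forest}~ii), bounds all even moments of the entire error term at once. Loops, odd edges and edges of high multiplicity need no separate discussion, and the expected moments need no separate computation.

The other ingredients are classical. The count of the leading terms is Wigner's. Sorting the steps of a walk relative to a spanning tree is familiar from F\"uredi and Koml\'os \cite{FK}, see also \cite[Section~2.1]{AGZ}. For independent entries, high moments of traces are a standard route to almost sure convergence, used for example in \cite{Au}.

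Section~\ref{sec:results} states the theorem and compares it with the earlier versions. Section~\ref{sec:examples} contains examples. The proof is given in Section~\ref{sec:proof}, which does not depend on the examples and uses no result of \cite{CFK,Diss,FKK,HKW}.

\section{Statement of Main Results}\label{sec:results}

We use the terminology of \cite{FKK}. Write $[n]:=\{1,\ldots,n\}$. A \emph{triangular scheme} is a sequence $(a_n)_n$ of real symmetric random $n\times n$ matrices on a common probability space. An \emph{edge} is a set $e=\{i,j\}\subseteq[n]$, where loops $i=j$ are allowed, and we put $a_n(e):=a_n(i,j)$.

\begin{definition}
Let $\alpha>0$. A triangular scheme is \emph{$\alpha$-almost uncorrelated} if there are non-negative constants $C_d$ and $C_n^{(l)}$, with $C_n^{(l)}\to0$ as $n\to\infty$ for each $l$, such that
\begin{align}
\bigl|\E\, a_n(e_1)^{\delta_1}\cdots a_n(e_l)^{\delta_l}\bigr|&\le C_{\delta_1+\cdots+\delta_l}\; n^{-\alpha\,\#\{i\,:\,\delta_i=1\}},\tag{AAU1}\label{A1}\\
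\bigl|\E\, a_n(e_1)^{2}\cdots a_n(e_l)^{2}-1\bigr|&\le C_n^{(l)}\tag{AAU2}\label{A2}
\end{align}
for all $n,l\in\N$, all distinct edges $e_1,\ldots,e_l$ in $[n]$ and all $\delta_1,\ldots,\delta_l\in\N$.
\end{definition}

In a \emph{Wigner scheme} the variables $a_n(e)$ are independent for each $n$, have mean $0$ and variance $1$, and their absolute moments of each order are bounded uniformly in $n$ and $e$. Such a scheme is $\alpha$-almost uncorrelated for every $\alpha$, with $C_n^{(l)}=0$. Indeed, the expectation in \eqref{A1} is always bounded, and it vanishes if some $\delta_i$ equals $1$.

\begin{definition}
A \emph{bandwidth} $b_n$ is either $n$ or an odd number in $[n]$. A pair $(i,j)\in[n]^2$ is \emph{relevant} if $b_n=n$ or if the distance of $i$ and $j$ in $\Z/n\Z$ is at most $(b_n-1)/2$. The \emph{periodic band matrices based on $(a_n)_n$} are given by
\[
X_n(i,j):=\begin{cases}a_n(i,j)/\sqrt{b_n}&\text{if $(i,j)$ is relevant,}\\0&\text{otherwise.}\end{cases}
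\]
\end{definition}

All we use about the band is that it is symmetric and has exactly $b_n$ relevant pairs in each row. Put $\mom{\mu}{f}:=\int f\,\mathrm d\mu$. The \emph{semicircle law holds in probability} (or \emph{almost surely}) if the ESDs of $X_n$ satisfy $\mom{\sigma_n}{f}\to\mom{\sigma}{f}$ in that sense for every bounded continuous $f$.

\begin{theorem}\label{thm:main}
Let $(X_n)_n$ be periodic band matrices based on an $\alpha$-almost uncorrelated scheme $(a_n)_n$, where $\alpha\ge\frac12$ and $b_n\to\infty$.
\begin{enumerate}
\item The semicircle law holds in probability.
\item It holds almost surely if all entries of $(a_n)_n$ take values in $\{-1,1\}$.
\item It holds almost surely if $\sum_n b_n^{-p}<\infty$ for some $p\in\N$ and $\sum_n C_n^{(l)}<\infty$ for all $l\in\N$.
\item It holds almost surely if $(a_n)_n$ is a Wigner scheme.
\end{enumerate}
\end{theorem}

\begin{remark}
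Each statement contains the one with the same number in the main theorem of \cite{FKK}. There, statement~2 also assumes $\sum_n b_n^{-3}<\infty$, and statement~4 also assumes $\sum_n(nb_n)^{-1}<\infty$. Statement~3 is proved there for $p=2$ and $\alpha>\frac12$, under an additional condition on fourth moments.

Statements 1 and 3 as given above are \cite[Theorem~1]{CFK}. We claim no novelty for statement~4 either, since it can also be deduced from statement~1 by concentration of measure as in \cite{GL}. To our knowledge, statement~2 is new for bandwidths with $\sum_n b_n^{-p}=\infty$ for all $p$.
\end{remark}

\section{Examples}\label{sec:examples}

We first apply the theorem to the two models treated in \cite{FKK,CFK}. Then we show that the growth condition in statement~3 cannot be relaxed.

\subsection{Curie-Weiss Ensembles}

Draw spins $y\in\{-1,1\}^{[n]^2}$ with probability proportional to $\exp\bigl(\frac{\beta}{2n^2}(\sum_{i,j}y_{ij})^2\bigr)$, and let $a_n(i,j)=a_n(j,i):=y_{ij}$ for $i\le j$. For $0<\beta\le1$, conditions \eqref{A1} with $\alpha=\frac12$ and \eqref{A2} were established in \cite{HKW}. By statement~2, the semicircle law holds almost surely as soon as $b_n\to\infty$.

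\subsection{Correlated Gaussian Entries}

Let the $a_n(e)$ be jointly Gaussian with mean $0$ and variance $1$, and let the covariances of distinct entries be at most $L/n$ in modulus. Isserlis' formula \cite{Isserlis} expresses the expectation of a product of entries as the sum, over all pairings of the factors, of the products of the paired covariances. If $s$ of the exponents in \eqref{A1} equal $1$, every pairing has at least $s/2$ pairs of distinct entries and contributes at most $(L/n)^{s/2}$ in modulus. In \eqref{A2} one pairing contributes $1$, and every other has at least two pairs of distinct entries. So we may take $\alpha=\frac12$ and $C_n^{(l)}=O(n^{-2})$. As in \cite{CFK}, the semicircle law holds almost surely if $\sum_n b_n^{-p}<\infty$ for some $p$.

\subsection{Slowly Growing Bandwidths}

\begin{theorem}
Let $b_n\to\infty$ and $\sum_n b_n^{-p}=\infty$ for all $p\in\N$. Then there is a scheme which is $\alpha$-almost uncorrelated for all $\alpha>0$, with $C_n^{(l)}=0$, and for which the semicircle law does not hold almost surely.
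\end{theorem}

\begin{proof}
Divide $\N$ into consecutive finite intervals $I_1,I_2,\ldots$ with $\sum_{n\in I_p}b_n^{-p}\ge1$, and let $\varepsilon_n:=b_n^{-p}$ for $n\in I_p$. Choose the matrices $a_n$ independently of each other, as follows. With probability $1-\varepsilon_n$, the $a_n(e)$ are independent fair signs. With probability $\varepsilon_n$, they are independent, take each of the values $\pm b_n$ with probability $1/(2b_n^2)$, and vanish otherwise.

In both alternatives the entries are independent with mean $0$ and variance $1$. Hence \eqref{A2} holds with $C_n^{(l)}=0$, and the expectation in \eqref{A1} vanishes if some $\delta_i$ equals $1$. Any mixed moment of degree $d$ is at most $1+\varepsilon_nb_n^d$ in modulus, and this is at most $2$ for large $n$. This proves \eqref{A1}.

In the second alternative, $X_n$ has on average $n/b_n$ non-zero entries. For $b_n\ge4$, Markov's inequality shows that its rank is then at most $n/2$ with probability at least $\frac12$. Thus $\Prob(\sigma_n(\{0\})\ge\frac12)\ge\varepsilon_n/2$ for large $n$. By the second Borel-Cantelli lemma, almost surely $\sigma_n(\{0\})\ge\frac12$ infinitely often, which excludes weak convergence to $\sigma$.
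\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The odd moments of $\sigma$ vanish, and its moment of order $2m$ is the Catalan number $\frac1{m+1}\binom{2m}{m}$. Since $\sigma$ has compact support, probability measures whose moments converge to those of $\sigma$ converge weakly to $\sigma$ \cite[Section~30]{Bill}. It therefore suffices to prove, for each fixed $k\in\N$, that
\begin{equation}\label{eq:goal}
M_n:=\mom{\sigma_n}{x^k}=\frac1n\tr X_n^k\ \longrightarrow\ \mom{\sigma}{x^k}
\end{equation}
in probability or almost surely, respectively. (In the first case, a diagonal argument gives every subsequence a further subsequence along which all moments converge almost surely.)

We write $b=b_n$ and $\nu:=nb^{k/2}$. The letter $K$ denotes constants that do not depend on $n$ and may change from line to line.

A \emph{walk} is a tuple $w=(t_1,\ldots,t_k)\in[n]^k$ whose $k$ \emph{steps} $(t_i,t_{i+1})$ are all relevant, where $t_{k+1}:=t_1$. The $i$-th step \emph{traverses} the edge $\{t_i,t_{i+1}\}$. The \emph{graph} of $w$ consists of the vertices it visits and the edges it traverses, without multiplicities. We call $w$ a \emph{double tree} if its graph is a tree (in particular, it has no loops) and each edge is traversed exactly twice. With $a(w):=\prod_{i=1}^k a_n(t_i,t_{i+1})$, expanding the trace gives
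\[
M_n=T_n+R_n,\qquad T_n:=\frac1\nu\sum_{w\text{ double tree}}a(w),\qquad R_n:=\frac1\nu\sum_{\text{other walks }w}a(w).
\]

\subsection{Combinatorics}

Fix $q\in\N$. The graph of a $q$-tuple of walks $(w_1,\ldots,w_q)$ is the union of their graphs. We associate four numbers with the tuple, all between $0$ and $qk$:
\begin{itemize}
\item $v$, the number of vertices of its graph,
\item $c$, the number of connected components of its graph,
\item $s$, the number of \emph{single} edges, those traversed by exactly one of the $qk$ steps,
\item $r$, the number of indices $j$ for which $w_j$ is not a double tree.
\end{itemize}

\begin{lemma}\label{lem:forest}\leavevmode
\begin{enumerate}
\item[i)] At most $Kn^cb^{v-c}$ tuples have given values of $v$ and $c$.
\item[ii)] Every tuple satisfies $2(v-c)-s\le qk-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The \emph{pattern} of a tuple records which of its $qk$ coordinates coincide. There are at most $(qk)^{qk}$ patterns, and each determines the graph up to the labels of its vertices. Label one vertex in each component, with at most $n$ choices each. Then label the other $v-c$ vertices one by one, always taking a neighbor of a labeled vertex, with at most $b$ choices each.

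ii) Choose a spanning tree in each component. The resulting forest $F$ has $v-c$ edges. For each edge of $F$, mark two of the steps that traverse it, or the only such step if the edge is single. This marks at least $2(v-c)-s$ steps.

Suppose that all steps of $w_j$ are marked. Then $w_j$ stays in $F$, so its graph is a tree, and it traverses each edge at most twice. A closed walk in a tree traverses each edge an even number of times, so $w_j$ is a double tree. Each of the $r$ walks that are not double trees therefore has an unmarked step, and at most $qk-r$ steps are marked.
\end{proof}

Inserting ii) into i) and summing over $v$, we obtain
\begin{equation}\label{eq:count}
\frac1{\nu^q}\,\#\{\text{tuples with given }c,s,r\}\le K\,n^{c-q}\,b^{(s-r)/2}.
\end{equation}
Since $\alpha\ge\frac12$, condition \eqref{A1} gives $|\E\,a(w_1)\cdots a(w_q)|\le C_{qk}\,n^{-s/2}$. Hence
\begin{equation}\label{eq:key}
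\frac1{\nu^q}\sum_{\text{tuples with given }c,s,r}\bigl|\E\,a(w_1)\cdots a(w_q)\bigr|\le K\,n^{c-q}\,b^{-r/2}\Bigl(\frac bn\Bigr)^{s/2}.
\end{equation}
The number of possible triples $(c,s,r)$ is bounded independently of $n$, so summing over them only changes $K$. We also need Wigner's count of the double trees.

\begin{lemma}\label{lem:catalan}
The numbers $\tau_n:=\frac1\nu\,\#\{\text{double trees}\}$ converge to $\mom{\sigma}{x^k}$.
\end{lemma}

\begin{proof}
For odd $k$ there are no double trees. Let $k=2m$. A double tree has $m$ edges and $m+1$ vertices, and we root it at $t_1$. Each step either moves away from the root to a new vertex or returns to the parent of the current vertex. Recording these moves as $+1$ and $-1$ is a bijection from the patterns of double trees to the sequences of $2m$ signs with non-negative partial sums and total sum $0$. These are the Dyck paths, and there are $\frac1{m+1}\binom{2m}{m}$ of them. For $b>m$, labeling the vertices in order of appearance shows that each pattern belongs to at least $n(b-m)^m$ and at most $nb^m=\nu$ walks. The claim follows from $b\to\infty$.
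\end{proof}

\subsection{Convergence of Moments in Mean Square}

\begin{lemma}\label{lem:moments}\leavevmode
\begin{enumerate}
\item[i)] For every even $q$ we have $\E R_n^q\le Kb^{-q/2}$.
\item[ii)] For odd $k$ we have $T_n=\tau_n=0$. For even $k$,
\[
\E(T_n-\tau_n)^2\le K\Bigl(C_n^{(k)}+C_n^{(k/2)}+\frac1{nb}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) Expand the power and apply \eqref{eq:key} with $r=q$, using $c\le q$ and $b\le n$.

ii) Let $k$ be even. Summing over pairs of double trees, we have
\[
\E(T_n-\tau_n)^2=\frac1{\nu^2}\sum_{w,w'}\Bigl[\bigl(\E\,a(w)a(w')-1\bigr)-\bigl(\E\,a(w)-1\bigr)-\bigl(\E\,a(w')-1\bigr)\Bigr].
\]
There are $\tau_n^2\nu^2\le K\nu^2$ summands, and all are bounded by \eqref{A1}. If $w$ and $w'$ share no edge, \eqref{A2} bounds the summand by $C_n^{(k)}+2C_n^{(k/2)}$. Otherwise they share two vertices, so that $c=1$ and $v\le2(\frac k2+1)-2=k$. By Lemma~\ref{lem:forest}~i) there are at most $Knb^{k-1}=K\nu^2/(nb)$ such pairs.
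\end{proof}

\begin{proof}[Proof of statement 1]
Lemma~\ref{lem:catalan} and Lemma~\ref{lem:moments} with $q=2$ show that $M_n=\tau_n+(T_n-\tau_n)+R_n$ converges to $\mom{\sigma}{x^k}$ in $L^2$, hence in probability.
\end{proof}

\subsection{Almost Sure Convergence of Moments}

If $q$ is even and $\sum_n\E Y_n^q<\infty$, then $\sum_nY_n^q$ is almost surely finite, so $Y_n\to0$ almost surely. We use this to prove \eqref{eq:goal} in the three remaining cases.

\begin{proof}[Proof of statement 2]
Every double tree has $a(w)=1$, so $T_n=\tau_n$. Let $S_n$ be the part of $R_n$ that comes from walks with a single edge. Since $|a(w)|=1$, the count \eqref{eq:count} with $q=c=r=1$ and $s=0$ gives the deterministic bound $|R_n-S_n|\le Kb^{-1/2}\to0$.

Now expand $\E S_n^4$. If four walks form $c$ components, at least $2c-4$ of the walks are alone in their component. A single edge of such a walk is also single in the quadruple, so $s\ge2c-4$. For $q=r=4$ the right side of \eqref{eq:key} is therefore at most
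\[
Kn^{c-4}\,b^{-2}\,(b/n)^{c-2}=Kn^{-2}\,b^{c-4}\le Kn^{-2}.
\]
Thus $\E S_n^4$ is summable, and $S_n\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of statement 3]
We may assume $p\ge2$. By Young's inequality, $(nb_n)^{-1}\le b_n^{-p}+n^{-p/(p-1)}$, which is summable. With $q=2p$, both bounds of Lemma~\ref{lem:moments} are therefore summable. So $R_n\to0$ and $T_n-\tau_n\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of statement 4]
Convergence in $L^2$ gives $\E M_n\to\mom{\sigma}{x^k}$. In
\[
\E(M_n-\E M_n)^4=\frac1{\nu^4}\sum_{w_1,\ldots,w_4}\E\prod_{j=1}^4\bigl(a(w_j)-\E\,a(w_j)\bigr)
\]
all summands are bounded by \eqref{A1}. If $c\ge3$, some walk is alone in its component. Its factor is centered and independent of the others, so the summand vanishes. If the quadruple has a single edge $e$, lying on $w_j$ say, then $\E\,a(w_j)=0$. The product is then $a_n(e)$ times a variable independent of $a_n(e)$, and the summand vanishes again. Only quadruples with $c\le2$ and $s=0$ remain, and \eqref{eq:count} yields $\E(M_n-\E M_n)^4\le Kn^{-2}$. Hence $M_n-\E M_n\to0$ almost surely.
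\end{proof}

\end{document}
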